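\documentclass[prd,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Conformally flat, maximal initial data for black holes with $J/m^2>0.977$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct conformally flat, maximal, vacuum initial data for a spinning black hole on the exterior of a trapped sphere. The momentum constraint is solved explicitly. The slice is nearly null close to the hole, which allows us to compute the limiting ADM mass in closed form and to prove an error bound. The data have two advantages over earlier ones. i) The rotation parameter $J/m^2$ comes arbitrarily close to $18\sqrt{(4+\pi)/(4+3\pi)^3}=0.9779\ldots$. The previous values for conformally flat, maximal data, all numerical, are $0.928$ (Bowen--York), $0.932$ (Dain--Lousto--Takahashi) and $0.94$ (quasi-equilibrium excision data). ii) At equal $J/m^2$, the energy in excess of the Kerr value is roughly five to eight times smaller than for the Dain--Lousto--Takahashi data. The construction extends to several widely separated holes. It requires excision and does not give puncture data.
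\end{abstract}

\maketitle

\section{Introduction}

An isolated black hole is expected to relax to a Kerr black hole, whose rotation parameter can take any value up to one. How much of this range a given class of initial data can describe matters both for numerical relativity and for tests of weak cosmic censorship. The simplest class, and the most widely used, is that of conformally flat, maximal data.

The standard picture of gravitational collapse \cite{Penrose,HE} says that trapped surfaces lie inside the event horizon, that the area of this horizon does not decrease, and that the final state is Kerr. Consider axially symmetric vacuum data with ADM mass $m$ and angular momentum $J\geq0$. Let $A$ be the least area needed to enclose a trapped surface, and suppose that $A\geq 8\pi J$. Since $J$ is conserved, the final mass is then at least
\begin{equation}\label{mK}
m_K=\left(\frac{A}{16\pi}+\frac{4\pi J^2}{A}\right)^{1/2}.
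\end{equation}
The quality of the data is therefore measured by the two numbers
\begin{equation}\label{eps}
\epsilon_J=\frac{J}{m^2},\qquad \epsilon_E=1-\frac{m_K}{m}.
\end{equation}
The first is a lower bound for the final rotation parameter. The second is the fraction of spurious energy, and it bounds the fraction of $m$ that can be radiated. Kerr data have $\epsilon_E=0$ and $0\le\epsilon_J\leq1$. Our proofs concern only the constraint equations and do not use this picture.

Kerr has no conformally flat axisymmetric foliation that reduces smoothly to the static foliation of Schwarzschild \cite{GP}, and the known conformally flat, maximal data stop well short of $\epsilon_J=1$. For the Bowen--York data \cite{BY} the limit is $0.928$ \cite{CY}. Dain, Lousto and Takahashi \cite{DLT} used a conformal rescaling of the Kerr extrinsic curvature and obtained
\begin{equation}\label{old}
\epsilon_J\lesssim0.932,
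\end{equation}
with $\epsilon_E\approx0.027$ at the limit. The best linear combination of these two extrinsic curvatures gives $0.9324$, and relaxes to a hole with rotation parameter $0.935$ \cite{LNZMC}. The largest value we know of in this class is $\epsilon_J\approx0.94$. It was found by Lovelace, Owen, Pfeiffer and Chu \cite{LOPC} for data with an excised sphere. All these numbers come from numerical solutions. Higher spins have been simulated by giving up conformal flatness \cite{LOPC,RHLZ}.

In this article we keep conformal flatness, maximality and an excised sphere, and we go well beyond these values. Let $f(\theta)$ be any smooth positive function on the unit sphere with $f(\pi-\theta)=f(\theta)$, and let $\av{\cdot}$ denote the average over the sphere. We prove that there are data with angular momentum $J$ and a trapped inner boundary whose mass and area are arbitrarily close to
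\begin{equation}\label{main}
m_*=\frac12\av{f^2+|\nabla f|^2}+\frac{2J^2}{3\av{f^6\sin^2\theta}},\qquad A_*=4\pi\av{f^4}.
\end{equation}
A simple choice of $f$ gives
\begin{equation}\label{new}
\epsilon_J\longrightarrow18\sqrt{\frac{4+\pi}{(4+3\pi)^3}}=0.9779\ldots
\end{equation}
Another gives $\epsilon_J=0.933$ with $\epsilon_E=0.0036$. The distance to extreme Kerr left by \eqref{old} is thus divided by three, and the spurious energy at that spin by more than seven.

The gain comes from a freedom that maximal slicing leaves open. Schwarzschild has a family of spherical maximal slices labelled by a constant $C$ \cite{Est}. Cook and Pfeiffer \cite{CP} showed that in excision data this constant is fixed by the lapse on the inner boundary. We take $C/m^2$ very large. The strong field region then occupies a thin coordinate layer, in which the Hamiltonian constraint can be integrated along each radial line. This lets us prescribe an oblate metric $f^4(d\theta^2+\sin^2\theta\,d\phi^2)$ on the boundary and adapt the extrinsic curvature to it. Existence theorems for data with trapped boundaries were given in \cite{Dain04,Maxwell}. What we need here in addition is sharp control of the mass.

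In Sec.~\ref{sec:data} we define the data and prove \eqref{main}. In Sec.~\ref{sec:results} we evaluate $\epsilon_J$ and $\epsilon_E$ and compare them with \cite{DLT}. In Sec.~\ref{sec:disc} we discuss the scope of the result and the case of several holes.

\section{Constraint equations on the cylinder and the new data}\label{sec:data}

Let $h_{ab}$ be the flat metric on the region $r\geq1$, with derivative $D_a$ and Laplacian $D^2$. The fields $\bar h_{ab}=\varphi^4h_{ab}$ and $\bar K_{ab}=\varphi^{-2}K_{ab}$ are maximal vacuum data if $K_{ab}$ is trace free, $D^aK_{ab}=0$, and
\begin{equation}\label{ham}
\mathcal H[\varphi]\equiv D^2\varphi+\tfrac18K_{ab}K^{ab}\varphi^{-7}=0 .
\end{equation}
Our sign convention is $\bar K_{ab}=\frac12\pounds_n\bar h_{ab}$, with $n^a$ the future normal.

Put $t=\ln r$. Let $\gamma_{AB}$ be the metric of the unit sphere, with derivative $\nabla_A$ and Laplacian $\Delta$. We write
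\begin{equation}\label{split}
\bar h=X\,(dt^2+\gamma),\quad X=r^2\varphi^4,\qquad
rK=k\,(dt^2-\tfrac12\gamma)+2w_A\,dx^Adt+\sigma_{AB}\,dx^Adx^B,
\end{equation}
with $\sigma_{AB}$ trace free. Then $K_{ab}K^{ab}=r^{-6}(\frac32k^2+2|w|^2+|\sigma|^2)$. The momentum constraint is conformally covariant, so it can be computed with the metric $dt^2+\gamma$. It reads
\begin{equation}\label{mom}
\partial_tk+\nabla^Aw_A=0,\qquad \partial_tw_A-\tfrac12\nabla_Ak+\nabla^B\sigma_{AB}=0 .
\end{equation}
The Hamiltonian constraint becomes quadratic in $X$. We have $\mathcal H[\varphi]=\frac14r^{-5/2}X^{-7/4}\mathcal E[X]$, where
\begin{equation}\label{E}
\mathcal E[X]=X(\partial_t^2X+\Delta X)-\tfrac34\left[(\partial_tX)^2+|\nabla X|^2\right]-X^2+\tfrac34k^2+|w|^2+\tfrac12|\sigma|^2 .
\end{equation}
The future null expansions of a coordinate sphere are
\begin{equation}\label{exp}
\Theta_\pm=X^{-3/2}\left(\pm\partial_tX-k\right).
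\end{equation}
For a suitable orientation of the axis, the Komar angular momentum is $\frac12\av{w_\phi}$.

\subsection{The data}

We start from the exact solution
\begin{equation}\label{S}
k=4,\qquad w=\sigma=0,\qquad X=S(t)\equiv2\sinh2t .
\end{equation}
This is the slice of \cite{Est} with zero mass and $C=2$. It is a maximal slice of Minkowski space that becomes tangent to a past light cone as $t\to0$. Linearizing \eqref{E} about it, with perturbations $Y$ of $X$ and $\kappa$ of $k$, gives
\begin{equation}\label{lin}
LY+S\Delta Y+6\kappa,\qquad LY\equiv SY''-\tfrac32S'Y'+2SY .
\end{equation}
Since $LS'=0$, reduction of order gives a second solution of $LU=0$,
\begin{equation}\label{U}
U(t)=-4S'(t)\int_0^t\frac{S^{3/2}}{S'^2}\,d\tau .
\end{equation}
With $I=\int_0^\infty S^{3/2}S'^{-2}d\tau$, its expansions are
\begin{equation}\label{Uas}
U=-\tfrac{16}5t^{5/2}\left[1+O(t^2)\right]\quad(t\to0),\qquad U=-8Ir^2+2r+O(r^{-2})\quad(r\to\infty).
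\end{equation}
Both may be differentiated.

Now fix $f$ and $J$. The construction has two further parameters, $\delta>0$ and $\nu\in(0,1]$. On the sphere we define
\begin{equation}\label{M}
q=f^4,\qquad \alpha_Adx^A=\frac{2Jf^6\sin^2\theta}{\av{f^6\sin^2\theta}}\,d\phi,\qquad
M=\tfrac12f^2+\tfrac14\Delta(f^2)+\tfrac12|\nabla f|^2+\frac{|\alpha|^2}{6f^6}+\nu .
\end{equation}
The form $\alpha$ is smooth, divergence free and orthogonal to $\nabla q$. Also
\begin{equation}\label{Mav}
\tfrac12\av{\alpha_\phi}=J,\qquad \av M=m_*+\nu .
\end{equation}

Let $\zeta(t)$ be a smooth function with values in $[0,1]$, equal to $1$ for $t\leq1$ and to $0$ for $t\geq2$. Set
\begin{align}
\kappa_1(t,\theta)&=-\tfrac16\left[(M-\av M)\,L(\zeta U)+S\,\zeta U\,\Delta M\right],\label{k1}\\
\kappa(t,\theta)&=-\tfrac34\delta^2\,t\,\zeta(t)\,\Delta q+\delta\,\kappa_1(t+\delta^2,\theta).\label{kappa}
\end{align}
The function $\kappa$ is smooth for $t\geq0$ and vanishes for $t\geq2$. It has zero average on each sphere and is even across the equator. Its Legendre expansion $\kappa=\sum\kappa_{(\ell)}(t)P_\ell(\cos\theta)$ therefore contains only $\ell=2,4,\dots$, and we can define the smooth function
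\begin{equation}\label{v}
v=\sum_\ell\frac{\kappa_{(\ell)}(t)P_\ell(\cos\theta)}{(\ell-1)\ell(\ell+1)(\ell+2)},\qquad \Delta(\Delta+2)v=\kappa .
\end{equation}
The conformal extrinsic curvature of the new data is given by \eqref{split} with
\begin{equation}\label{K}
k=4+\kappa,\qquad w_A=\delta^2\alpha_A-\nabla_A(\Delta+2)\partial_tv,\qquad
\sigma_{AB}=\left(\nabla_A\nabla_B-\tfrac12\gamma_{AB}\Delta\right)\left(\Delta v+2\partial_t^2v\right).
\end{equation}
It satisfies \eqref{mom} exactly, by the identity $\nabla^B(\nabla_A\nabla_B-\frac12\gamma_{AB}\Delta)=\frac12\nabla_A(\Delta+2)$ on scalars. Its angular momentum is $\delta^2J$.

The terms containing $v$ are an instance of the general solution of the flat momentum constraint \cite{DF}. The term containing $\alpha$ is of the type used in \cite{DLT}, with a potential $\omega(\theta)$ such that $\omega'\propto f^6\sin^3\theta$. For constant $f$ this term is the Bowen--York tensor.

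The boundary values of $\varphi$ are taken from an explicit approximate solution. Put
\begin{equation}\label{a}
T=t+\tfrac14\delta^2q\,\zeta(t),\qquad a_1=-\tfrac1{16}\Delta q,\qquad a_0=\tfrac16|\alpha|^2-\tfrac1{32}|\nabla q|^2+\tfrac3{16}q\Delta q,
\end{equation}
and define $\varphi_0=(X_0/r^2)^{1/4}$, where
\begin{equation}\label{X0}
X_0=S(T)+\delta\left[\av M+\zeta(t)(M-\av M)\right]U(T)+\zeta(t)\left(2\delta^2a_1T^2+\delta^4a_0T\right).
\end{equation}
In what follows, $c$ and the constants implied by $O(\cdot)$ depend only on $f$, $J$ and $\zeta$. By \eqref{Uas} we have $|U|\leq cS$, and so
\begin{equation}\label{XS}
X_0=S(T)\,[1+O(\delta)]
\end{equation}
uniformly on $r\geq1$. In particular $X_0>0$ for small $\delta$. We solve \eqref{ham} with the conditions
\begin{equation}\label{bc}
\varphi=\varphi_0\ \text{ at } r=1,\qquad \lim_{r\to\infty}\varphi=\varphi_\infty\equiv\left(1-8I\delta\av M\right)^{1/4}.
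\end{equation}
Note that $\varphi_\infty$ is also the limit of $\varphi_0$. Finally we multiply all lengths by $1/\delta$.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\nu=\delta^{1/4}$. For all sufficiently small $\delta$, the problem \eqref{ham}, \eqref{bc} has a unique positive solution. The fields $(\delta^{-2}\bar h_{ab},\delta^{-1}\bar K_{ab})$ are smooth, asymptotically flat, axially symmetric, conformally flat, maximal vacuum data on $r\geq1$, with the following properties.}
\begin{itemize}
\item[(a)] \emph{The linear momentum is zero, the angular momentum is $J$, and $m=m_*+O(\delta^{1/4})$.}
\item[(b)] \emph{The boundary $r=1$ is future trapped, that is, $\Theta_+<0$ and $\Theta_-<0$ on it.}
\item[(c)] \emph{The area of the boundary, and the infimum $A$ of the areas of all surfaces enclosing it, are both $A_*+O(\delta)$.}
\end{itemize}

Large coordinate spheres have $\Theta_+>0$. By (b) and the theorem of Andersson and Metzger \cite{AM}, there is then a smooth outermost marginally outer trapped surface enclosing the boundary. This is the apparent horizon, and its area is at least $A$.

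We prove the theorem in three steps, working with the fields before the final rescaling. All estimates are uniform in $\nu\in(0,1]$.

\subsection{Error of the approximate solution}

We first show that
\begin{equation}\label{res}
|\mathcal H[\varphi_0]|\leq c\,\delta^2r^{-4}\qquad\text{for } r\geq1 .
\end{equation}

\emph{The region $0\leq t\leq\frac12$.} Here $\zeta=1$ and $T=t+\delta^2q/4$. Hence $\delta^2\leq cT$, and $t+\delta^2$ is comparable to $T$. We write $\simeq$ for equality up to $O(\delta^2T^3)$. A term of size $\delta^iT^j$ with $i\geq2$ and $i+2j\geq8$ is $\simeq0$.

Write $X_0=S(T)+G(T,\theta)$, with
\begin{equation}
G=\delta MU+2\delta^2a_1T^2+\delta^4a_0T .
\end{equation}
Then $\partial_T^nG=O(\delta T^{5/2-n})$, and the same holds for its angular derivatives at fixed $T$. The terms of $\mathcal E$ that are quadratic in $G$ are therefore $\simeq0$. Since $LU=0$, $L(T^2)=-4T+O(T^3)$ and $L(T)=-6+O(T^2)$, we get
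\begin{equation}\label{t1}
X_0\partial_t^2X_0-\tfrac34(\partial_tX_0)^2-X_0^2+12\simeq LG\simeq-8\delta^2a_1T-6\delta^4a_0 .
\end{equation}

For the angular derivatives at fixed $t$ we use $\nabla T=\delta^2\nabla q/4$, $\partial_TX_0=4+O(T^2)$ and $\partial_T^2X_0=O(T)$. They give
\begin{equation}
\nabla X_0=\delta^2\nabla q+O(\delta T^{5/2}),\qquad \Delta X_0=\delta^2\Delta q+\delta U\Delta M+O(\delta^2T^2).
\end{equation}
Thus, with $S$ and $U$ evaluated at $T$,
\begin{equation}\label{t2}
X_0\Delta X_0-\tfrac34|\nabla X_0|^2\simeq4\delta^2T\Delta q+\delta SU\Delta M-\tfrac34\delta^4|\nabla q|^2 .
\end{equation}

In this region $\kappa_1=-\frac16SU\Delta M$, whose $n$th time derivative is $O(t^{7/2-n})$. Replacing its argument $t+\delta^2$ by $T$ changes $\kappa$ by $O(\delta^3T^{5/2})\simeq0$. Moreover $\kappa=O(\delta T^{3/2})$, so $\kappa^2\simeq0$. Using $t=T-\delta^2q/4$ we find
\begin{equation}\label{t3}
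\tfrac34k^2-12\simeq6\kappa\simeq-\tfrac92\delta^2T\Delta q+\tfrac98\delta^4q\Delta q-\delta SU\Delta M .
\end{equation}

The function $\kappa$ is a finite sum of products of a function of $t$ and a function of $\theta$, and $v$ has the same functions of $t$. From \eqref{K} we then obtain $w=\delta^2(\alpha+\frac34\nabla q)+O(\delta T^{5/2})$ and $\sigma=O(\delta T^{3/2})$. Hence
\begin{equation}\label{t4}
|w|^2+\tfrac12|\sigma|^2\simeq\delta^4\left(|\alpha|^2+\tfrac9{16}|\nabla q|^2\right).
\end{equation}

In the sum of \eqref{t1}, \eqref{t2}, \eqref{t3} and \eqref{t4} the terms with $\Delta M$ cancel, and
\begin{equation}
\mathcal E[X_0]\simeq-\delta^2T\left(8a_1+\tfrac12\Delta q\right)+\delta^4\left(-6a_0+|\alpha|^2-\tfrac3{16}|\nabla q|^2+\tfrac98q\Delta q\right).
\end{equation}
Both brackets vanish by \eqref{a}. Since $X_0$ is comparable to $T$, we conclude that $\mathcal H[\varphi_0]=O(\delta^2T^{5/4})$.

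\emph{The region $\frac12\leq t\leq2$.} On this compact set $\mathcal E[X_0]$ is a smooth function of $(\delta,\nu,t,\theta)$, including at $\delta=0$, where it vanishes. By \eqref{lin}, its derivative with respect to $\delta$ at $\delta=0$ is
\begin{equation}
\av M LU+(M-\av M)L(\zeta U)+S\,\zeta U\Delta M+6\kappa_1 .
\end{equation}
This vanishes by \eqref{k1}. Hence $\mathcal H[\varphi_0]=O(\delta^2)$.

\emph{The region $t\geq2$.} Here $X_0=S+\delta\av MU$, $k=4$, $w=\delta^2\alpha$ and $\sigma=0$. Therefore
\begin{equation}
\mathcal E[X_0]=\delta^2\av M^2\left(UU''-\tfrac34U'^2-U^2\right)+\delta^4|\alpha|^2 .
\end{equation}
When \eqref{Uas} is inserted, the terms in $r^4$ and $r^3$ cancel and the bracket equals $-3r^2+O(1)$. Since $X_0$ is comparable to $r^2$, we get $\mathcal H[\varphi_0]=O(\delta^2r^{-4})$. This completes the proof of \eqref{res}.

\subsection{The exact solution}

Define
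\begin{equation}
\lambda=\exp\left(-\tfrac14\delta^2\max q\right),\qquad z=\lambda/r,\qquad B=z(1-z)^{3/2}.
\end{equation}
We have $T\leq-\ln z\leq cT$. It follows that $\varphi_0$ is comparable to $(1-z)^{1/4}$, so that $B\leq c\varphi_0$, and that
\begin{equation}\label{Sz}
S(T)\leq z^{-2}-z^2\leq4(1-z)/z^2 .
\end{equation}

Fix a constant $\Lambda$, and let $u$ be any smooth function with $|u|\leq\Lambda\delta^2B$. By the mean value theorem,
\begin{equation}\label{V}
\mathcal H[\varphi_0+u]=\mathcal H[\varphi_0]+D^2u-Vu,\qquad V=\tfrac78K_{ab}K^{ab}\tilde\varphi^{-8},
\end{equation}
where $\tilde\varphi$ lies between $\varphi_0$ and $\varphi_0+u$. Now $K_{ab}K^{ab}=24r^{-6}[1+O(\delta)]$. With \eqref{XS} and \eqref{Sz} this gives, for $\delta$ small in terms of $\Lambda$,
\begin{equation}\label{Vb}
V=\frac{21\,[1+O(\delta)]}{r^2S(T)^2}\geq\frac{\lambda^2}{r^4}\,\frac{z^2}{(1-z)^2}.
\end{equation}
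The last step uses $21/16>1$. Since $D^2B=\lambda^2r^{-4}\,d^2B/dz^2$, we find
\begin{equation}\label{bar}
VB-D^2B\geq\frac{\lambda^2}{r^4}\,\frac{3-\frac{15}4z+z^3}{(1-z)^{1/2}}\geq\frac{\lambda^2}{4r^4},
\end{equation}
because the cubic decreases on $[0,1]$ to the value $1/4$.

Choose $\Lambda$ to be eight times the constant in \eqref{res}, and $\delta$ so small that $\lambda^2\geq1/2$. Then \eqref{res}, \eqref{V} and \eqref{bar} give
\begin{equation}
\mathcal H[\varphi_0+\Lambda\delta^2B]\leq0\leq\mathcal H[\varphi_0-\Lambda\delta^2B].
\end{equation}
We thus have an ordered pair of positive super- and subsolutions. On each annulus $1\leq r\leq n$ there is a solution between them that equals $\varphi_0$ on the boundary. By elliptic estimates, a subsequence converges as $n\to\infty$ to a smooth solution $\varphi=\varphi_0+u$ of \eqref{ham} and \eqref{bc}, with
\begin{equation}\label{u}
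|u|\leq\Lambda\delta^2\,z(1-z)^{3/2}.
\end{equation}
Since $\varphi^{-7}$ is decreasing in $\varphi$, the maximum principle shows that the positive solution is unique. In particular it is axially symmetric.

\subsection{Mass, trapping and area}

Since $D^2\varphi=O(r^{-6})$, we have $\varphi=\varphi_\infty+\mu/r+O(r^{-2})$ for a constant $\mu$, with the corresponding expansions for the derivatives. The ADM mass is $2\varphi_\infty\mu$. By \eqref{Uas},
\begin{equation}
\varphi_0^4=\varphi_\infty^4+2\delta\av M/r+O(r^{-4}),
\end{equation}
and by \eqref{u}, $|u|\leq\Lambda\delta^2/r$. The mass is therefore $\delta\av M+O(\delta^2)$. The linear momentum vanishes because $K_{ab}=O(r^{-3})$. The rescaling divides the mass by $\delta$ and the angular momentum by $\delta^2$, so (a) follows from \eqref{Mav}.

To prove (b) we need $\partial_ru$ at the boundary. In the shell $1\leq r\leq1+\delta^2$, Eq.~\eqref{u} gives $|u|\leq c\delta^5$, and the equality in \eqref{Vb} gives $V\leq c\delta^{-4}$. Then \eqref{res} and \eqref{V} imply $|D^2u|\leq c\delta$. Put $y=r-1$ and
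\begin{equation}
B_1=\Lambda_1\delta\,y\,(2\delta^2-y).
\end{equation}
For small $\delta$ this function satisfies $D^2B_1\leq-\Lambda_1\delta$ in the shell. It vanishes on the inner sphere, as $u$ does, and equals $\Lambda_1\delta^5$ on the outer one. If $\Lambda_1$ is a large enough constant, the maximum principle gives $|u|\leq B_1$. Hence $|\partial_ru|\leq2\Lambda_1\delta^3$ at $r=1$. There $\varphi=\varphi_0=O(\delta^{1/2})$, and so
\begin{equation}\label{dX}
\partial_tX=\partial_tX_0+4\varphi_0^3\,\partial_ru=\partial_tX_0+O(\delta^{9/2}).
\end{equation}

At $r=1$ we have $T=\delta^2q/4$ and $k=4+O(\delta^8)$. Using $S'=4+8T^2+O(T^4)$ and $U'=-8T^{3/2}+O(T^{7/2})$, we obtain
\begin{equation}\label{dX0}
\partial_tX_0-k=\delta^4\left(\tfrac12q^2-Mq^{3/2}+a_1q+a_0\right)+O(\delta^8).
\end{equation}
With $q=f^4$, the definitions \eqref{a} give
\begin{equation}
a_1q+a_0=\tfrac18q\Delta q-\tfrac1{32}|\nabla q|^2+\tfrac16|\alpha|^2
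=f^6\left[\tfrac14\Delta(f^2)+\tfrac12|\nabla f|^2\right]+\tfrac16|\alpha|^2 .
\end{equation}
By \eqref{M}, the bracket in \eqref{dX0} is therefore exactly $-\nu f^6$. Together with \eqref{dX} this yields
\begin{equation}
\partial_tX-k=-\nu\delta^4f^6+O(\delta^{9/2}),\qquad -\partial_tX-k=-8+O(\delta^4).
\end{equation}
For $\nu=\delta^{1/4}$ and small $\delta$ both expressions are negative. By \eqref{exp}, this proves (b).

Finally, \eqref{XS} and \eqref{u} give $X=S(T)[1+O(\delta)]$ everywhere. For small $\delta$ we have $S(T)\geq4T\geq\delta^2f^4$, so $X\geq\delta^2f^4(1-c\delta)$. A surface enclosing the boundary meets every radial line. The radial projection from the cylinder $dt^2+\gamma$ to the unit sphere does not increase area, so the area of such a surface is at least $4\pi\delta^2\av{f^4}(1-c\delta)$. On the boundary itself $X=\delta^2f^4[1+O(\delta)]$. Rescaling gives (c) and completes the proof.

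\section{Analytic results}\label{sec:results}

By the theorem, $\epsilon_J$ and $\epsilon_E$ converge as $\delta\to0$ to the values computed from $m_*$ and $A_*$. Each value given below for the new data is such a limit, and is approached as closely as we wish by exact, smooth solutions of the constraints.

To find the largest rotation parameter for a given shape, write $f=\sqrt R\,f_0$ with $R$ constant, and set
\begin{equation}
a=\av{f_0^2+|\nabla f_0|^2},\qquad b=\tfrac32\av{f_0^6\sin^2\theta},\qquad s=\av{f_0^4}.
\end{equation}
Then \eqref{main} becomes
\begin{equation}\label{mR}
m_*=\frac{aR}2+\frac{J^2}{bR^3},\qquad A_*=4\pi sR^2 .
\end{equation}
At fixed $J>0$ the mass is least when $R^4=6J^2/(ab)$. There $m_*=2aR/3$, and
\begin{equation}\label{max}
\epsilon_J^2=\frac{27\,b}{32\,a^3}.
\end{equation}
As $R$ increases from this value, $\epsilon_J$ takes every smaller positive value. A round boundary has $a=b=1$ and gives only $\epsilon_J=0.9186$, so the gain is due to the shape.

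Take
\begin{equation}
f_0=(1+\cos^2\theta)^{-1/2}.
\end{equation}
The integrals $I_n=\int_0^1(1+x^2)^{-n}dx$ that we need are $I_2=\frac14+\frac\pi8$ and $I_3=\frac14+\frac{3\pi}{32}$. With $x=\cos\theta$ we have $|\nabla f_0|^2=x^2(1-x^2)(1+x^2)^{-3}$, and so
\begin{equation}
a=3I_2-2I_3=\frac{4+3\pi}{16},\qquad b=\tfrac32(2I_3-I_2)=\frac{3(4+\pi)}{32},\qquad s=I_2 .
\end{equation}
Equation \eqref{max} gives
\begin{equation}
\epsilon_J^2=\frac{324\,(4+\pi)}{(4+3\pi)^3}=0.95635\ldots,
\end{equation}
which is \eqref{new}. In particular, conformally flat, maximal vacuum data with a trapped boundary and $J/m^2>0.977$ exist. At this point $8\pi J/A_*=0.952$ and $\epsilon_E=0.0105$. The spurious energy is thus less than half of what the data of \cite{DLT} contain at $\epsilon_J=0.932$.

For lower spins it is convenient to use $f_0=1-\beta P_2(\cos\theta)$ with $0\leq\beta<1$. The averages $\av{P_2^n}$ for $n=1,\dots,7$ are $0,\frac15,\frac2{35},\frac3{35},\frac4{77},\frac{53}{1001},\frac6{143}$. Since $\frac32\sin^2\theta=1-P_2$, we obtain
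\begin{align}
a&=1+\tfrac75\beta^2,\qquad s=1+\tfrac65\beta^2-\tfrac8{35}\beta^3+\tfrac3{35}\beta^4,\nonumber\\
b&=1+\tfrac65\beta+\tfrac{15}7\beta^2+\tfrac47\beta^3+\tfrac{39}{77}\beta^4+\tfrac6{1001}\beta^5+\tfrac1{91}\beta^6 .\label{poly}
\end{align}
In terms of $j=J/R^2$,
\begin{equation}\label{tab}
\frac{m_*}R=\frac a2+\frac{j^2}b,\qquad \frac{m_K^2}{R^2}=\frac s4+\frac{j^2}s .
\end{equation}
For small $j$ and $\beta=O(j^2)$ these formulas give
\begin{equation}
\frac{m_*^2-m_K^2}{R^2}=\tfrac25\left(\beta-\tfrac32j^2\right)^2+\tfrac1{10}j^4+O(j^6).
\end{equation}
The choice $\beta=\frac32j^2$ removes nine tenths of the excess that a round boundary would have. As $\epsilon_J=4j+O(j^3)$, it leaves
\begin{equation}
\epsilon_E=\frac{\epsilon_J^4}{1280}+O(\epsilon_J^6).
\end{equation}

Table~\ref{T} lists values of \eqref{tab} at larger spins, next to those that follow from Table I of \cite{DLT}. In each row the new data rotate slightly faster and contain roughly five to eight times less spurious energy.

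\begin{table}[h]
\caption{\label{T}The new data, from Eqs.~\eqref{poly} and \eqref{tab}, and the data of \cite{DLT} for their spin values $5$, $10$, $20$ and $10^4$. We read their column $m_{AH}$ as the mass $m_K$ of Eq.~\eqref{mK}. This is the reading that agrees with the horizon area quoted in \cite{DLT} and with Table I of \cite{LNZMC}.}
\begin{tabular}{cccc|cc}
\hline\hline
\multicolumn{4}{c|}{New data}&\multicolumn{2}{c}{Ref.~\cite{DLT}}\\
$\beta$&$j$&$\epsilon_J$&$\epsilon_E$&$\epsilon_J$&$\epsilon_E$\\ \hline
0.055&0.205&0.700&0.0004&0.699&0.0022\\
0.090&0.270&0.830&0.0012&0.828&0.0066\\
0.110&0.315&0.892&0.0022&0.889&0.0120\\
0.130&0.357&0.933&0.0036&0.932&0.0274\\
\hline\hline
\end{tabular}
\end{table}

\section{Discussion}\label{sec:disc}

The limit near $0.93$--$0.94$ is not a consequence of conformal flatness and maximal slicing alone. If the standard picture of collapse holds, the data of Sec.~\ref{sec:results} can produce a Kerr black hole with rotation parameter above $0.977$. All the examples evaluated there have $\epsilon_J<1$ and $\epsilon_E>0$, as weak cosmic censorship requires.

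Formula \eqref{main} has a geometric interpretation, which was not used in the proof. As $\delta\to0$, the part of the slice near the hole resembles an ingoing, shear-free light cone, with mass aspect $M(\theta)$. For $J=0$ the Penrose inequality $16\pi m_*^2\geq A_*$ becomes
\begin{equation}
\av{f^2+|\nabla f|^2}\geq\av{f^4}^{1/2},
\end{equation}
which is Beckner's sharp Sobolev inequality \cite{Beckner}. The connection between such inequalities and shear-free light cones is known from work on the null Penrose inequality \cite{Tod,Sauter,MS}.

The result has three limitations. First, excision is essential. A positive superharmonic function on $\mathbb R^3$ minus finitely many points is nowhere smaller than its limit at infinity, whereas our $\varphi$ is $O(\delta^{1/2})$ on the boundary. The data therefore cannot be completed to conformally flat, maximal puncture data. In this respect they resemble the Schwarzschild slices with $C/m^2>\sqrt{27/16}$, which end on the singularity \cite{CP}. They belong with the excision data of \cite{LOPC}, although we impose no quasi-equilibrium condition.

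Second, we have not evolved the data. The quantity $\epsilon_E$ bounds the sum of the radiated and the absorbed energy. For the earlier data near their spin limit most of this energy is absorbed \cite{LNZMC}, and we make no claim that the part reaching infinity is smaller for ours.

Third, we have not estimated how small $\delta$ must be, and we do not claim that \eqref{new} is the best possible value.

We end with the case of several holes. Take $N$ of the data sets above, each with a fixed $\delta$, and scale the coordinates so that $\varphi_i\to1$ at infinity. Let $\rho_i$ be the radii of the excised balls. Rotate each set arbitrarily and center it at $d\,x_i$, where the points $x_i$ are distinct and $d$ is large. The tensor $K=\sum K_i$ solves the momentum constraint outside the balls.

Put $\varphi_0=1+\sum(\varphi_i-1)$, and let $r_i$ be the distance to the $i$th center. Constants may now depend on the $N$ data sets, but not on $d$. Where the $i$th center is the nearest one, we have $|K_i|\leq cr_i^{-3}$, $|K-K_i|\leq c\,d^{-1}r_i^{-2}$ and $|\varphi_0-\varphi_i|\leq c/d$. Hence
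\begin{equation}
|\mathcal H[\varphi_0]|\leq\frac cd\sum_ir_i^{-4}.
\end{equation}
The positive function $B=\sum(r_i^{-1}-\frac12\rho_ir_i^{-2})$ satisfies $D^2B=-\sum\rho_ir_i^{-4}$. For a suitable constant $\Lambda$ and large $d$, the functions $\varphi_0\pm\Lambda B/d$ are therefore positive super- and subsolutions. They enclose a solution $\varphi$ that equals $\varphi_0$ on the boundary spheres.

By elliptic estimates, $\varphi-\varphi_i=O(1/d)$ in $C^1$ near the $i$th sphere, so every sphere remains trapped for large $d$. The total mass is $\sum m_i+O(1/d)$. The spin of each hole, computed with the rotational Killing vectors of the flat metric about its center, is unchanged, because the other tensors are regular and divergence free in its ball. We thus obtain conformally flat, maximal data for any number of widely separated holes, with arbitrary spin directions and with $J_i/m_i^2>0.977$ for each.

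\end{document}
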